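\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\ba{\mathbf a}
\newcommand\bu{\mathbf u}
\newcommand\bv{\mathbf v}
\newcommand\bw{\mathbf w}
\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\defi[1]{\textbf{#1}}

\title{Transcendence of self-similar Jacobi--Perron and Brun continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Jacobi--Perron expansion of a pair of algebraic numbers cannot be the Thue--Morse sequence, a Sturmian sequence, an Arnoux--Rauzy sequence, or any non-periodic sequence generated by a primitive substitution on two letters. The same holds for Brun's algorithm, and for the exponentially strongly convergent expansions of any unimodular matrices graph on three coordinates. The proof does not use the Subspace Theorem. It combines Mahler's method with the potential theory of Lyapunov exponents.
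\end{abstract}

\tableofcontents

\section{Introduction}

The Jacobi--Perron algorithm associates with a pair of real numbers $(\alpha_0,\beta_0)$ the sequence of digits $(a_n,b_n)$ given by
\[
a_n=\lfloor\alpha_n\rfloor,\quad b_n=\lfloor\beta_n\rfloor,\quad
(\alpha_{n+1},\beta_{n+1})=\Big(\frac{\beta_n-b_n}{\alpha_n-a_n},\frac1{\alpha_n-a_n}\Big).
\]
We regard it as an algorithm on the vectors $(1,\alpha,\beta)$, up to scaling. Invariant densities, such as those computed by Mercat~\cite{Me}, describe the digits of almost every vector. They give no information on algebraic vectors, for which these algorithms were invented. One expects the expansion of an algebraic vector to be either ultimately periodic or complicated.

For the usual continued fraction, there is a series of theorems in this direction. Queff\'elec~\cite{Qu} proved that Thue--Morse continued fractions are transcendental, and Allouche--Davison--Queff\'elec--Zamboni~\cite{ADQZ} treated Sturmian sequences. Adamczewski--Bugeaud~\cite{AB} and Bugeaud~\cite{Bu} extended this to all sequences of linear complexity. These proofs rest on Schmidt's Subspace Theorem. With three coordinates, the product of the linear forms to be estimated contains a power of $\sigma_2/\sigma_3$, the ratio of the two small singular values of the matrix of convergents, and a short repetition does not compensate for it.

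The closest earlier work is that of Accossato--Murru--Romeo~\cite{AMR}, following examples of Tamura~\cite{Ta}. They prove transcendence for Jacobi--Perron expansions with very large digits or very long periodic stretches, and propose to adapt the theorems above to higher dimension. We prove the following. Marked sequences are defined in Subsection~\ref{ss:marked}.

\begin{thm}\label{thm:intro}
Let $x\in\R^3$ have positive algebraic coordinates. Assume that its Jacobi--Perron expansion is infinite and not ultimately periodic. Then no tail of this expansion is a marked sequence. In particular, no tail is
\begin{itemize}
\item a Sturmian or an Arnoux--Rauzy sequence, such as the Fibonacci or Tribonacci sequence,
\item a morphic image of a fixed point of a primitive substitution on two letters, such as the Thue--Morse or period-doubling sequence.
\end{itemize}
The same statement holds for the Brun expansion.
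\end{thm}

For example, if $(a_n,b_n)=(0,1+t_n)$, where $(t_n)$ is the Thue--Morse sequence, then at least one of $\alpha_0,\beta_0$ is transcendental. The theorem applies to cubic vectors, but it does not decide whether their expansions are periodic. Nor does it reach all sequences of linear complexity: we do not treat the Rudin--Shapiro sequence.

The idea is to cut the expansion into long blocks, and to consider the Zariski closure $V$ of the matrices of these blocks. An auxiliary function in the style of Mahler~\cite{Ma} shows that the value of the continued fraction is constant near a point at infinity of $V$. Galois conjugation gives other regions of $V(\C)$, where the value is a conjugate of $x$. We glue the Lyapunov exponents of these regions into one plurisubharmonic function. This function produces non-zero integers that tend to $0$. The gluing is inspired by Eremenko--Sodin's approach to Nevanlinna theory~\cite{ES}, and by Szeg\H o's theorem on power series with finitely many distinct coefficients.

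In Section~\ref{sec:settings}, we give the definitions and state the general theorem. The plurisubharmonic function is constructed in Section~\ref{sec:families}. Then, in Section~\ref{sec:algebraic}, we prove the general theorem. We check its hypotheses in Section~\ref{sec:exs}, and this gives Theorem~\ref{thm:intro}.

\section{Settings}\label{sec:settings}

\subsection{Expansions}

Let $A$ be a finite alphabet. Each letter $a$ carries a matrix $M_a\in GL_3(\Z)$ with non-negative entries. For a word $u=u_1\dots u_n$, we set $M_u=M_{u_1}\cdots M_{u_n}$. Singular values are denoted by $\sigma_1\ge\sigma_2\ge\sigma_3$.

Let $\ba$ be a uniformly recurrent sequence over $A$. We call it \defi{primitive} if $M_u$ is positive for some factor $u$. We call it \defi{Pisot} if there are $c,C>0$ such that every factor $u$ satisfies
\[
\sigma_2(M_u)\le Ce^{-c|u|}.
\]

A sequence $\bv$ is \defi{$r$-admissible} if its factors of length $r$ are factors of $\ba$. If $\ba$ is primitive and $r$ is large, a word with positive matrix occurs infinitely often in $\bv$. Hence the cones $M_{v_0\dots v_n}\R_+^3$ shrink to a positive half-line. Its point with first coordinate $1$ is the \defi{limit} $x(\bv)$.

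We call $\ba$ \defi{unambiguous} if, for $r$ large, distinct $r$-admissible sequences with the same first letter have distinct limits. This holds when $\ba$ is a primitive path in a matrices graph in the sense of~\cite{Me}, because the cones of the edges leaving a vertex have disjoint interiors.

\subsection{Marked sequences}\label{ss:marked}

Following~\cite{LP}, a non-erasing morphism $\zeta$ is \defi{marked} if there are words $p,q$ and morphisms $\zeta',\zeta''$ with
\[
\zeta(b)\,p=p\,\zeta'(b),\qquad q\,\zeta(b)=\zeta''(b)\,q\qquad\text{for every letter } b,
\]
such that the words $\zeta'(b)$ begin with distinct letters and the words $\zeta''(b)$ end with distinct letters. Marked morphisms are stable under composition, and are injective on infinite words. If $\zeta$ is a primitive substitution, then $\zeta$, $\zeta'$ and $\zeta''$ generate the same subshift.

\begin{define}
A sequence $\ba$ is \defi{marked} if there are a constant $C$, integers $n_k\to\infty$, and decompositions $\ba=t_k\,\phi_k(\bw_k)$ such that
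\begin{itemize}
\item $\bw_k$ is uniformly recurrent, and $\phi_k$ is a marked morphism on the letters of $\bw_k$,
\item the word $t_k$ and all the words $\phi_k(b)$ have length in $[n_k,Cn_k]$,
\item $\bw_k=s_k\,\zeta_k(\bw_{k+1})$ for a finite word $s_k$ and a marked morphism $\zeta_k$.
\end{itemize}
\end{define}

\begin{thm}\label{thm:main}
Let $\ba$ be a marked sequence which is primitive, Pisot and unambiguous. If the coordinates of $x(\ba)$ are algebraic, then $\ba$ is periodic.
\end{thm}

\subsection{Subharmonic functions}

We write \defi{psh} for plurisubharmonic, and we allow the constant $-\infty$. If psh functions $\varphi_n$ are locally uniformly bounded above, then the upper semicontinuous regularization $(\limsup\varphi_n)^*$ is psh, and it equals $\limsup \varphi_n$ almost everywhere. The \defi{growth} of a sequence of holomorphic maps $F_n$ is $(\limsup\frac1n\log\norm{F_n})^*$. The sub-mean inequality gives the following.

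\begin{lemma}\label{lem:glue}
Let $f$ be continuous, and psh outside a closed set $F$. If some psh function $\varphi\le f$ equals $f$ on $F$, then $f$ is psh.
\end{lemma}

A function on a plane domain is \defi{$\delta$-subharmonic} if it is a difference of subharmonic functions. Given finitely many such functions, we fix a positive measure with respect to which their Laplacians are absolutely continuous. We denote by $[f]$ the density of the Laplacian of $f$. Statements about densities hold almost everywhere for this measure.

\begin{prop}[Grishin, see~\cite{So}]\label{prop:G}
If $f\ge0$ is $\delta$-subharmonic, then $[f]\ge0$ on $\{f=0\}$.
\end{prop}

\begin{prop}[Eremenko--Fuglede--Sodin~\cite{EFS}]\label{prop:E}
Let $f_1,f_2,f_3\ge0$ be $\delta$-subharmonic, with $f_if_k=0$ for $i\ne k$. Then $\min([f_1],[f_2],[f_3])=0$ on their common zero set.
\end{prop}

Indeed, the theorem of~\cite{EFS} says that the Laplacian of the minimum of three $\delta$-subharmonic functions is the infimum of the Laplacians of the pairwise minima. Applied to the $-f_i$, it gives $\sum_i[f_i]=\max_{i\ne k}([f_i]+[f_k])$.

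\section{Holomorphic families of matrices}\label{sec:families}

In this section, $X\subset B^\Z$ is the subshift of a primitive marked substitution $\zeta$, and $S$ is the shift. We assume that $X$ is not periodic. It is minimal and linearly recurrent, and the exponents of powers occurring in it are bounded~\cite{DHS}. The \defi{future} of $\bu\in X$ is $(u_n)_{n\ge0}$, and its \defi{past} is $(u_n)_{n<0}$. A \defi{branching pair} is a pair of distinct elements of $X$ with the same past. Such pairs exist since $X$ is infinite.

Let $U$ be a complex manifold. For $b\in B$, let $M_b:U\to GL_3(\C)$ be holomorphic, with determinant $\pm1$. We set $M(\bu,n)=M_{u_0}\cdots M_{u_{n-1}}$.

\subsection{Lyapunov exponents}

On a linearly recurrent subshift, $F(u)/|u|$ converges as $|u|\to\infty$ for every subadditive function $F$ on factors~\cite{Le}. So at each point of $U$ the limits
\[
\lambda_r=\lim_{n\to\infty}\tfrac1n\log\sigma_r(M(\bu,n))
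\]
exist uniformly in $\bu$, and do not depend on $\bu$. Their sum is $0$. We set
\[
g=\lambda_1-\lambda_2,\qquad h=\lambda_2-\lambda_3.
\]
An \defi{invariant field} is a family of subspaces $P(\bu,z)\subset\C^3$ which is continuous, holomorphic in $z$, and satisfies $M_{u_0}P(S\bu)=P(\bu)$. It has \defi{rate} $\gamma$ at $z$ if its values at any two sequences that agree on $[-l,l)$ are at distance at most $e^{-\gamma l+o(l)}$.

\begin{lemma}\label{lem:dom}
The functions $\lambda_1$ and $-\lambda_3$ are continuous and psh.
\begin{itemize}
\item On $\{g>0\}$, $\lambda_1$ is pluriharmonic, and $\C^3=P_1\oplus Q_2$ for invariant fields of rate $g$. The line $P_1$ has exponent $\lambda_1$, and the plane $Q_2$ has exponents $\lambda_2,\lambda_3$.
\item On $\{h>0\}$, $\lambda_3$ is pluriharmonic, and $\C^3=P_2\oplus Q_1$ for invariant fields of rate $h$. The plane $P_2$ has exponents $\lambda_1,\lambda_2$, and the line $Q_1$ has exponent $\lambda_3$.
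\end{itemize}
The fields $P_r$ depend only on the future, and the fields $Q_r$ only on the past. Where all are defined, $P_1\subset P_2$ and $Q_1\subset Q_2$.
\end{lemma}

\begin{proof}
The function $\lambda_1$ is the decreasing limit of $2^{-n}\max_\bu\log\norm{M(\bu,2^n)}$, so it is psh. The same holds for $-\lambda_3$, using inverses.

A uniform exponential gap between singular values is equivalent to a dominated splitting~\cite{BG}. The bundles are limits of singular subspaces of products along the future or along the past. They persist in a neighborhood of the parameter, where they are obtained by uniform contraction of cone fields, so they are holomorphic. The exponent of an invariant line field is an average of logarithms of moduli of non-vanishing holomorphic functions, so it is pluriharmonic (see~\cite{Ru}).

It remains to check that $\lambda_1$ is lower semicontinuous where $g=0$. We use $\lambda_1\ge-\lambda_3/2$ if $h>0$, and $\lambda_1\ge0$ if $h=0$, with equality at the point in both cases. The case of $-\lambda_3$ is symmetric.
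\end{proof}

At a point where $g>0$, the splitting gives a radius $\rho>0$ such that, for all $\bu \in X$,
\begin{equation}\label{eq:contract}
M(\bu,n)\text{ is $e^{-gn+o(n)}$-Lipschitz on the $\rho$-ball around }P_1(S^n\bu)\text{ in }\mathbb P^2(\C).
\end{equation}

We now fix $\bw\in X$ and pairwise non-collinear vectors $x_1,\dots,x_m\in\C^3\setminus\{0\}$. Let $\Omega_i$ be the union of the connected components of $\{g>0\}$ on which
\begin{enumerate}
\item[(a)] $P_1(\bw)=\C x_i$ identically,
\item[(b)] $P_1(\bu)$ and $P_1(\bu')$ are not identically equal, for any branching pair $\bu,\bu'$.
\end{enumerate}
The goal of this section is the following proposition.

\begin{prop}\label{prop:psh}
There is a continuous psh function $\psi$ on $U$ such that $\psi\le\lambda_1$ everywhere, and $\psi\le\lambda_2$ on $\Omega_1\cup\dots\cup\Omega_m$.
\end{prop}

We set $g_i=g\,1_{\Omega_i}$ for $i\ge1$, and $g_0=g-\sum_{i\ge1}g_i$. These functions are continuous. For $i\ge 1$, the growth of the linear maps $v\mapsto x_i\wedge M(\bw,n)v$ lies between $\lambda_2$ and $\lambda_1-g_i$. On $\{g>0\}$, both $\lambda_1$ and $\lambda_2=-\lambda_1-\lambda_3$ are psh. So Lemma~\ref{lem:glue} shows that
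\begin{equation}\label{eq:one}
\lambda_1-g_i\ \text{ is psh on } U .
\end{equation}
The difficulty is to subtract all the $g_i$ at once.

\subsection{Use of the marking}

The next lemma gives rates that do not degenerate when $g$ tends to $0$.

\begin{lemma}\label{lem:rate}
There is $c\in(0,1]$, depending only on $X$, such that the following holds at every point where $g>0$ and $h>0$. If $P_1+Q_1$ depends only on the past, then $P_1$ has rate $ch$. If $P_2\cap Q_2$ depends only on the future, then $Q_2$ has rate $ch$.
\end{lemma}

\begin{proof}
The second statement is the first one for the transposed matrices on the mirror subshift, which is also generated by a marked substitution.

For the first, we replace $\zeta$ by a power of $\zeta'$. We can thus assume that each $\zeta(b)$ begins with $b$, and that if $\zeta(a)$ ends with $a'$, then so does $\zeta(a')$. Let $l_k=\min_b|\zeta^k(b)|$. For each letter $a$, consider the set of lines $P_1(\zeta^k(\bv))$, where $\bv$ ranges over the futures beginning with $a$. Let $D_k$ be the largest diameter of these sets. It tends to $0$.

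Let $p_b=P_1(\zeta^\infty(b))$. If $\bv$ begins with $ab$, then $P_1(\zeta^k(S\bv))$ is within $D_k$ of $p_b$. By~\eqref{eq:contract}, $P_1(\zeta^k(\bv))$ is within $o(1)D_k$ of $M_{\zeta^k(a)}p_b$.

Let $ab$ and $ab'$ be factors, and let $a'$ be the last letter of $\zeta(a)$. The limits of $\zeta^k(a')\cdot\zeta^k(b)$ and $\zeta^k(a')\cdot\zeta^k(b')$ are elements of $X$ with the same past. By hypothesis, $p_b$ and $p_{b'}$ are spanned by vectors whose difference lies in the line $Q_1$ of this past. So their images by $M_{\zeta^{k-1}(a')}$ are at distance $O(e^{-hl_{k-1}})$. Since $\zeta^{k-1}(a')$ is a suffix of $\zeta^k(a)$, the same bound holds for their images by $M_{\zeta^k(a)}$, by~\eqref{eq:contract}. Hence
\[
D_k\le o(1)D_k+O(e^{-hl_{k-1}}),\qquad\text{so}\qquad D_k=O(e^{-hl_{k-1}}).
\]

By Moss\'e's recognizability theorem~\cite{Mo}, a window of bounded size determines the cutting into words $\zeta(b)$ at its center. Iterating, a window of size $O(l_k)$ determines the cutting into words $\zeta^k(b)$. So two sequences that agree on $[0,l)$ have a common block $\zeta^k(a)$ of their cuttings inside $[0,l)$, for some $k$ with $l_{k-1}\ge cl$. We conclude by~\eqref{eq:contract}.
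\end{proof}

\subsection{Split components}

In this subsection, $H$ is a connected component of $\{h>0\}$. Suppose that $H$ meets $\Omega_i$. By analytic continuation, $x_i\in P_2(\bw)$ on all of $H$. So the vectors $y_j=M(\bw,j)^{-1}x_i$ satisfy
\[
\norm{y_j}\le e^{jf_i+o(j)},\qquad\text{where }f_i=-\lambda_2-g_i .
\]
The function $f_i=\lambda_1-g_i+\lambda_3$ is psh on $H$, by~\eqref{eq:one}.

We call a point of $H$ \defi{$i$-regular} if, on a neighborhood of it, there is an invariant line field $\ell_i\subset P_2$ with $\ell_i(\bw)=\C x_i$. Such a field is unique, by minimality.

Fix $K$ such that every factor of length $2l$ occurs in $\bw$ centered at a position in $[l,Kl/2]$. Let $\mathcal P_l$ be the set of pairs $(j,j')\in[l,Kl]^2$ such that $S^j\bw$ and $S^{j'}\bw$ agree on $[-l,l)$. We define a psh function on $H$ by
\[
\Phi_i=\Big(\limsup_{l\to\infty}\ \max_{(j,j')\in\mathcal P_l}\Big(\tfrac1l\log\norm{y_j\wedge y_{j'}}+\big(2K-\tfrac{j+j'}l\big)f_i\Big)\Big)^*.
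\]
On $\Omega_i$ we have $y_j\in P_1(S^j\bw)$, and $P_1$ has rate $g$. Thus
\begin{equation}\label{eq:Phi}
\Phi_i\le 2Kf_i-g_i\quad\text{on }H.
\end{equation}

\begin{lemma}\label{lem:regular}
If $g(z)=0$ and $\Phi_i(z)<2Kf_i(z)$, then $z$ is $i$-regular.
\end{lemma}

\begin{proof}
We have $f_i(z)=-\lambda_1(z)$ and $\norm{y_j}\ge\norm{x_i}/\norm{M(\bw,j)}$. We apply Hartogs' lemma to the sequence defining $\Phi_i$, and to $\frac1j\log\norm{M(\bw,j)}$. This gives $\epsilon>0$ and a neighborhood of $z$ on which, for all large $l$, the lines $\C y_j$ and $\C y_{j'}$ are at distance at most $e^{-\epsilon l}$ for $(j,j')\in\mathcal P_l$. We can assume that $g<\epsilon$ on this neighborhood.

For $\bu\in X$, choose $j_l\in[l,Kl/2]$ such that $S^{j_l}\bw$ agrees with $\bu$ on $[-l,l)$. Then $(j_l,j_{l+1})\in\mathcal P_l$. So $\C y_{j_l}$ converges uniformly to a line $\ell_i(\bu)\subset P_2(\bu)$, which does not depend on the choices. This defines an invariant field.

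The lines $\C y_l$ and $\ell_i(S^l\bw)$ lie in $P_2(S^l\bw)$, at distance $O(e^{-\epsilon l})$. On this plane, $M(\bw,l)$ multiplies distances between lines by at most $e^{gl+o(l)}$. Hence $\ell_i(\bw)=\C x_i$.
\end{proof}

We say that $H$ is \defi{split} if, for some $i\ne k$, it contains a point of $\partial\Omega_i\cap\partial\Omega_k$ which is both $i$-regular and $k$-regular. In that case $P_2(\bw)=\C x_i+\C x_k$ on $H$.

\begin{lemma}\label{lem:split}
If $H$ is split, then $H\cap\{g>0\}\subset\Omega_i\cup\Omega_k$, and on this set $P_1+Q_1$ depends only on the past.
\end{lemma}

\begin{proof}
Let $H'$ be the connected component, containing the given point, of the set of points of $H$ that are both $i$-regular and $k$-regular. By minimality, $\ell_i$ and $\ell_k$ never coincide on $H'$, so $P_2=\ell_i\oplus\ell_k$. Their exponents $\chi_i,\chi_k$ are pluriharmonic, and $g=|\chi_i-\chi_k|$. So $g>0$ almost everywhere on $H'$. Where $g>0$, one of the two fields is $P_1$ and the other is $P_2\cap Q_2$.

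On $H'\cap\Omega_i$ we have $\ell_i=P_1$, and on $H'\cap\Omega_k$ we have $\ell_i+Q_1=Q_2$. Both open sets are non-empty. By analytic continuation, the following holds on $H'$ for $\ell=\ell_i$, and likewise for $\ell=\ell_k$:
\begin{itemize}
\item $\ell$ depends only on the future,
\item $\ell+Q_1$ depends only on the past,
\item for a branching pair, $\ell(\bu)$ and $\ell(\bu')$ do not coincide on any open set.
\end{itemize}
This gives the conclusions of the lemma on $H'$. It also shows that both parts of Lemma~\ref{lem:rate} apply on $H'\cap\{g>0\}$. So $\ell_i$ and $\ell_k$ have rate $ch$ there, and
\begin{equation}\label{eq:strict}
\Phi_i\le2Kf_i-ch,\qquad\Phi_k\le2Kf_k-ch\qquad\text{almost everywhere on }H'.
\end{equation}

It remains to show that $H'=H$. Otherwise, there is a point $z\in H\setminus H'$ on the boundary of a coordinate ball contained in $H'$. If $g(z)>0$, then by analytic continuation $x_i$ and $x_k$ span $P_1(\bw)$ and $(P_2\cap Q_2)(\bw)$ near $z$, in some order. If $g(z)=0$, we average $\Phi_i$ over small balls centered at $z$, using~\eqref{eq:Phi} and~\eqref{eq:strict}. This gives $\Phi_i(z)<2Kf_i(z)$, and the same for $k$, so Lemma~\ref{lem:regular} applies. In both cases $z$ is $i$-regular and $k$-regular, which is a contradiction.
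\end{proof}

\subsection{Proof of Proposition~\ref{prop:psh}}

For each plane $L$ spanned by two of the $x_i$, let $H_L$ be the union of the split components on which $P_2(\bw)=L$, and let $h_L=h\,1_{H_L}$. We take
\[
\psi=\lambda_1-\sum_{i\ge1}g_i-\sum_Lh_L .
\]
It is continuous and satisfies the required inequalities.

The growth of the restrictions $M(\bw,n)^{-1}|_L$ lies between $-\lambda_2$ and $-\lambda_3-h_L$. As for~\eqref{eq:one}, it follows that $-\lambda_3-h_L$ is psh. So all the terms of $\psi$ are $\delta$-subharmonic on every holomorphic disc in $U$. We fix such a disc, and we show that $[\psi]\ge0$ on each of three sets that cover it.

\paragraph{The set $\{g>0\}$.}
Outside the $\Omega_i$, we have $\psi=\lambda_1$ by Lemma~\ref{lem:split}. On $\Omega_i$, $\psi$ equals $\lambda_3$ on the split components and $\lambda_2$ elsewhere, so it is pluriharmonic where $h>0$.

Take a branching pair $\bu,\bu'$, and local holomorphic vectors $p,p'$ on $\Omega_i$ spanning $P_1(\bu)$ and $P_1(\bu')$. Let $N_n=M_{u_{-n}}\cdots M_{u_{-1}}$, and let $\varphi$ be the growth of $N_np\wedge N_np'$. By~(b), $p\wedge p'\ne0$ on a dense set, so $\lambda_3\le\varphi-\lambda_1\le\lambda_2$. On split components we have $p'\in\C p+Q_1(\bu)$ by Lemma~\ref{lem:split}, so $\varphi-\lambda_1=\lambda_3$. Thus $\varphi-\lambda_1\le\psi$, with equality where $h=0$. By Lemma~\ref{lem:glue}, $\psi$ is psh on $\Omega_i$.

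\paragraph{The set $\{h>0\}$.}
On a split component, $\psi=\lambda_3$ is pluriharmonic. Let $H$ be a component that is not split. On $H$, the function $g=2\lambda_1+\lambda_3$ is psh. So are $g_0,\dots,g_m$, by Lemma~\ref{lem:glue} with $\varphi=0$, and their Laplacians are carried by $\{g=0\}$. We have
\[
2[\psi]=[g_0]-\sum_{i\ge1}[g_i],\qquad 0\le2[f_i]=[g]-2[g_i]\quad(i\ge1).
\]
By Proposition~\ref{prop:E}, at most two of $[g_0],\dots,[g_m]$ are non-zero. So $[\psi]<0$ is possible only where $[g_i]=[g_k]>0$ for two indices $i,k\ge1$, and there $[f_i]=[f_k]=0$.

Such a point lies in $\partial\Omega_i\cap\partial\Omega_k$. As $H$ is not split, it fails to be regular for one of the two indices, say $i$. By Lemma~\ref{lem:regular}, equality holds in~\eqref{eq:Phi} at this point. Then Proposition~\ref{prop:G} gives $2K[f_i]\ge[g_i]+[\Phi_i]>0$, a contradiction.

\paragraph{The set $Z=\{g=h=0\}$.}
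All densities are now taken on $Z$, where the three exponents vanish. Let $u_k$ be the growth of $M(\bw,n)^{-1}x_k$. Let $v_L$ be the growth of $\xi M(\bw,n)$, where $\xi$ is a linear form with kernel $L$. Then
\[
-\lambda_1\le u_k\le-\lambda_3,\qquad \lambda_3\le v_L\le\lambda_1-\sum_{x_i\in L}g_i-h_L ,
\]
and $u_k=-\lambda_1$ on $\Omega_k$. By Proposition~\ref{prop:G},
\begin{equation}\label{eq:line}
[\lambda_1]\ge\sum_{x_i\in L}[g_i]+[h_L].
\end{equation}

{\bf Fact 1.} If $[g_k]>0$, then $[u_k]>0$.

Let $y_j=M(\bw,j)^{-1}x_k$. By linear recurrence and the bound on powers, there are $j_n\to\infty$ such that the futures of $\bw$ and $S^{j_n}\bw$ agree on exactly $l_n$ initial letters, with $l_n/j_n\to\theta\in(0,\infty)$. We can assume that $S^{l_n}\bw$ and $S^{j_n+l_n}\bw$ converge. Their limits form a branching pair. Let
\[
\varphi=\Big(\limsup\tfrac1{j_n}\log\norm{y_0\wedge y_{j_n}}\Big)^*.
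\]
Since $P_1$ has rate $g$ and depends only on the future, $\varphi\le u_k-\theta g_k$.

On the other hand, $y_0\wedge y_{j_n}$ is the image of $y_{l_n}\wedge y_{j_n+l_n}$ by $\wedge^2M(\bw,l_n)$. By~(b), the angle between $y_{l_n}$ and $y_{j_n+l_n}$ has a positive limit on a dense subset of $\Omega_k$. As $y_{l_n}\in P_1(S^{l_n}\bw)$, we get $\varphi\ge-\lambda_1-\theta(\lambda_1-\lambda_3)$ on $\overline{\Omega_k}$. So $\varphi=0$ on $Z\cap\partial\Omega_k$, which carries $[g_k]$. Proposition~\ref{prop:G} gives $[u_k]\ge\theta[g_k]$.

{\bf Fact 2.} If $[h_L]>0$ and $[g_k]>0$, then $x_k\in L$.

Suppose that $\xi(x_k)\neq0$. Then $u_k+v_L\ge0$, and this function vanishes on the two disjoint sets $\Omega_k$ and $H_L$. Proposition~\ref{prop:E} gives $[u_k]+[v_L]=0$, which contradicts Fact~1.

{\bf Fact 3.} At most one $[h_L]$ is positive.

Suppose that $[h_L]>0$ and $[h_{L'}]>0$. The functions $g_0$ and $h-h_L-h_{L'}$ vanish on $H_L\cup H_{L'}$, so their densities vanish by Proposition~\ref{prop:E}. By Fact~2, $[g]=\sum_{x_i\in L\cap L'}[g_i]$. Adding~\eqref{eq:line} for $L$ and $L'$ gives $2[\lambda_1]\ge2[g]+[h]$. This is impossible, since $3\lambda_1=2g+h$ and $2[g]+[h]>0$.

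\medskip
If some $[h_L]$ is positive, then Facts~2 and~3 show that~\eqref{eq:line} reads $[\psi]\ge0$. Otherwise, at most two $[g_i]$ are positive, and $[\psi]\ge0$ follows from~\eqref{eq:one} or~\eqref{eq:line}. This proves Proposition~\ref{prop:psh}.

\section{Expansions of algebraic vectors}\label{sec:algebraic}

In this section, we prove Theorem~\ref{thm:main}. We assume that $\ba$ is not periodic and that $x=x(\ba)$ has coordinates in a real number field $\mathbb K$, and we derive a contradiction.

\subsection{The variety of blocks}

Since $\phi_k$ is marked, $\bw_k$ has at most $|A|$ letters. After extraction, all the $\bw_k$ are written on the same alphabet $B$, and they converge to a sequence $\bw$. We add a letter $*$ with $\phi_k(*)=t_k$, so that $\ba=\phi_k(*\bw_k)$. Consider the integer points
\[
z_k=\big(M_{\phi_k(b)}\big)_{b\in B\cup\{*\}}.
\]
We extract a subsequence whose Zariski closure $V$ is minimal. Then $V$ is irreducible and defined over $\Q$, and a proper closed subset of $V$ contains only finitely many $z_k$. From now on, for $b\in B\cup\{*\}$, we write $M_b$ for the corresponding coordinate matrix on $V$.

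We write
\[
M_b=m_b(p_bq_b+E_b),
\]
where $m_b$ is the upper left entry, $m_bp_b$ is the first column, and $m_bq_b$ is the first row. Then $E_b$ has zero first row and first column, and the other entries of $m_b^2E_b$ are $2\times2$ minors of $M_b$.

Every long factor of $\ba$ begins and ends with a word of bounded length whose matrix is positive. So at $z_k$, the entries of $M_b$ have bounded ratios. The Pisot property and $|\det M_b|=1$ give $c,C>0$ such that, at $z_k$ for large $k$,
\begin{equation}\label{eq:sizes}
e^{cn_k}\le m_b\le e^{Cn_k},\qquad\norm{m_bE_b}\le e^{-cn_k}.
\end{equation}
So for a large integer $N$, the following rational functions are bounded along $(z_k)$:
\begin{itemize}
\item the entries of $p_b,q_b,E_b$ and the functions $1/(q_bp_{b'})$, which we call the \defi{generators},
\item the functions $1/m_b$,
\item the product of any coordinate of $z$ with the $N$-th power of any entry of $m_bE_b$.
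\end{itemize}

Let $\pi:Y\to\overline V$ be a resolution of singularities of the projective closure of $V$, defined over $\Q$, on which all these functions extend to morphisms to $\mathbb P^1$. Let $U=\pi^{-1}(V)$. For large $k$, $z_k$ lifts to a rational point of $U$. We can assume that these points converge to a point $y\in Y(\R)\setminus U$. The functions above are regular at $y$. Hence, near $y$,
\begin{equation}\label{eq:local}
\norm{E_b}\le C\norm{m_bE_b}\le C'\norm z^{-1/N}.
\end{equation}

On vectors with first coordinate $1$, the projective action of $M_b$ is $v\mapsto p_b+E_bv/(q_bv)$. Let $\norm E=\max_b\norm{E_b}$. Near $y$, this map sends a small fixed ball around any $p_{b'}(y)$ into the ball of the same radius around $p_b(y)$, with Lipschitz constant $O(\norm E)$. So for the infinite words $\bv$ over $B\cup\{*\}$, the equations
\begin{equation}\label{eq:Xi}
\Xi(b\bv)=p_b+\frac{E_b\,\Xi(\bv)}{q_b\,\Xi(\bv)}
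\end{equation}
have a unique solution in these balls. It is a holomorphic function of the $p_b,q_b,E_b$, seen as independent variables, hence a holomorphic function near $y$. If $\bv$ and $\bv'$ have a common prefix of length $j$, then $\norm{\Xi(\bv)-\Xi(\bv')}\le C(C\norm E)^j$. For large $k$, the value of $\Xi(\bv)$ at $z_k$ is the limit $x(\phi_k(\bv))$.

\subsection{The limit is locally constant}

\begin{lemma}\label{lem:const}
We have $\Xi(*\bw)=x$ identically near $y$.
\end{lemma}

\begin{proof}
Suppose that a coordinate $\eta$ of $\Xi(*\bw)-x$ is a non-zero germ at $y$. We have $\Xi(*\bw_k)(z_k)=x$ and $\bw_k\to\bw$, so~\eqref{eq:sizes} gives
\begin{equation}\label{eq:tiny}
\tfrac1{n_k}\log|\eta(z_k)|\to-\infty .
\end{equation}

Let $\mathcal R_D$ be the space of rational functions on $V$ that are polynomials of degree at most $D$ in the generators, with coefficients in $\mathbb K$. For large $D$, its dimension is a polynomial in $D$, say of degree $e$. The values of the generators at $z_k$ are rational numbers of height $e^{O(n_k)}$. So Liouville's inequality gives a constant $C_1$, independent of $D\ge1$, such that every non-zero $f\in\mathcal R_D$ satisfies
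\begin{equation}\label{eq:liouville}
|f(z_k)|\ge e^{-C_1Dn_k}\quad\text{for large }k.
\end{equation}

Replace each $E_b$ by $sE_b$, and expand in powers of $s$. For $j\ge1$, the coefficient of $s^j$ in $\Xi(\bv)$ has degree at most $5j-2$ in the generators. This follows from~\eqref{eq:Xi} by induction on $j$. Indeed, the coefficients of $s^j$ in $\Xi(\bv)$ and in $1/(q_b\Xi(\bv))$ then have degree at most $5j+1$. So the coefficient of $s^{j+1}$ in $\Xi(b\bv)$ has degree at most $5j+3$. It follows that the truncation $(\eta^a)_{<T}$ of $\eta^a$ below order $s^T$, evaluated at $s=1$, belongs to $\mathcal R_{5T+a}$.

Fix integers $\kappa>C_1N/c$ and $J>(1+5\kappa)^e$, and let $T=\kappa D$. For large $D$, we have $J\dim\mathcal R_D>\dim\mathcal R_{D+5T+J}$. So there are $f_0,\dots,f_{J-1}\in\mathcal R_D$, not all zero, with $\sum_af_a\,(\eta^a)_{<T}=0$.

Let $t=1/m_*$. By~\eqref{eq:local}, $\norm E^N=O(|t|)$ near $y$. By Taylor's formula,
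\[
\sum_af_a\eta^a=O(\norm E^T)=O(|t|^{T/N}),
\]
so this germ is divisible by $t^{\lfloor T/N\rfloor}$. Write it as $\eta^{a}(f_{a}+\eta G)$, with $f_a\ne0$ and $G$ holomorphic. The ring of germs at $y$ is factorial. Let $\nu$ be the largest multiplicity of an irreducible factor of $\eta$. Then $f_a+\eta G$ is divisible by $t^{\lfloor T/N\rfloor-\nu J}$. Evaluating at $z_k$, and using~\eqref{eq:sizes} and~\eqref{eq:tiny}, we get
\[
|f_a(z_k)|=O\big(e^{-c(\kappa D/N-1-\nu J)n_k}\big).
\]
For large $D$, this contradicts~\eqref{eq:liouville}.
\end{proof}

\begin{lemma}\label{lem:subst}
The sequence $\bw$ is the future of an element of a non-periodic subshift $X$ generated by a primitive marked substitution. For every branching pair of $X$, the germs at $y$ given by $\Xi$ on the two futures are distinct.
\end{lemma}

\begin{proof}
For large $k$, the factors of length $2$ of $*\bw$ occur in $*\bw_k$, so $\phi_k(*\bw)$ is $n_k$-admissible. By Lemma~\ref{lem:const}, its limit is $x$. Since $\ba$ is unambiguous and $\phi_k$ is injective, $\bw_k=\bw$.

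Taking $k'$ much larger than $k$, we get $\bw=s\,\zeta(\bw)$, where $s$ is a finite word and $\zeta$ is a marked substitution of $B$ with long images. As $\bw$ is uniformly recurrent, each $\zeta(b)$ contains every letter, and $\bw$ has the same factors as the subshift $X$ of $\zeta$. This subshift is not periodic, because $\ba$ is not.

Let $\bv,\bv'$ be the futures of a branching pair, and let $b$ be the last letter of the common past. Then $\phi_k(b\bv)$ and $\phi_k(b\bv')$ are distinct, begin with the same letter, and have all their factors in $\ba$. So their limits differ. Hence $\Xi(\bv)\ne\Xi(\bv')$ at $z_k$ for all large $k$.
\end{proof}

\subsection{End of the proof}

Let $\tau$ be an automorphism of the field $\C$. The functions listed above are defined over $\Q$, so they are regular at $\tau y\in Y(\C)$, and the $E_b$ vanish there. Thus~\eqref{eq:local} holds, and $\Xi$ is defined, near $\tau y$.

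The truncation $\Xi(\bv)_{<T}$ is a rational function over $\Q$. It agrees with $\Xi(\bv)$ modulo the $T$-th power of the maximal ideal, both at $y$ and at $\tau y$. So an identity between germs at $y$ is a sequence of congruences between rational functions, and $\tau$ transports it to $\tau y$. Therefore $\Xi(*\bw)=\tau x$ near $\tau y$, and the last assertion of Lemma~\ref{lem:subst} also holds at $\tau y$.

We apply Section~\ref{sec:families} on $U(\C)$ to the matrices $M_*M_bM_*^{-1}$, $b\in B$. We take for $x_1,\dots,x_m$ the distinct conjugates of $x$. Near $\tau y$, the matrix $M_b$ multiplies the first coordinate of each $\Xi(\bv)$ by a factor comparable to $m_b$, and $\norm{\wedge^2M_b}=O(|m_b|^2\norm{E_b})$. It follows that $g>0$ there, that $P_1(\bu)$ is spanned by $\Xi(*u_0u_1\dots)$, and that
\[
\lambda_2\le\max_b\log\norm{m_bE_b}+O(1).
\]
So a neighborhood of $\tau y$ meets $U$ inside one of the $\Omega_i$. Proposition~\ref{prop:psh} and~\eqref{eq:local} give a psh function $\psi$ on $U(\C)$ with
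\[
\psi\le\log\norm z+O(1)\ \text{ on }U,\qquad\psi\le-\tfrac1N\log\norm z+O(1)\ \text{ near each }\tau y.
\]

Let $\Delta$ be the pull-back by $\pi$ of the hyperplane at infinity. It is a big effective divisor with support $Y\setminus U$. Write $\Delta=\Delta'+\Delta''$, where $\Delta'$ collects the components that contain some $\tau y$. Both parts are defined over $\Q$.

The function $\psi-\frac12\log(1+\norm z^2)$ is bounded above. So it extends to the potential of a closed positive current on $Y(\C)$, in the class of $\Delta$. Near each $\tau y$, this current dominates $(1+\frac1N)\Delta$. By Siu's decomposition theorem, it dominates $(1+\frac1N)\Delta'$ on all of $Y$. Thus the class of $\Delta''-\frac1N\Delta'$ contains a closed positive current, so it is pseudo-effective (see~\cite{De} for both facts). Adding $\frac1{2N}\Delta$, we see that
\[
\big(1+\tfrac1{2N}\big)\Delta''-\tfrac1{2N}\Delta'
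\]
is big. So one of its multiples has a non-zero section, which we can take defined over $\Q$.

This section is a non-zero rational function $f$ with poles only on $\Delta''$, and which vanishes on $\Delta'$. In particular, $f(z_k)\to f(y)=0$. As $f$ is regular on $U$ and $U\to V$ is proper, $f$ is integral over $\Q[V]$. So there is an integer $d\ge1$ such that the rational numbers $d\,f(z_k)$ are algebraic integers, hence integers. Then $f(z_k)=0$ for all large $k$, which contradicts the choice of $V$. This proves Theorem~\ref{thm:main}.

\section{Examples}\label{sec:exs}

A tail of the expansion of an algebraic vector is again the expansion of an algebraic vector. So Theorem~\ref{thm:intro} follows from Theorem~\ref{thm:main} and the three lemmas below.

\subsection{Jacobi--Perron}

The digit $(a,b)$ carries the matrix
\[
\begin{pmatrix}0&0&1\\1&0&a\\0&1&b\end{pmatrix},
\]
which sends $(1,\alpha_{n+1},\beta_{n+1})$ to a multiple of $(1,\alpha_n,\beta_n)$. For $n\ge1$, the digits satisfy $0\le a_n\le b_n$ and $b_n\ge1$, and $a_n=b_n$ implies $a_{n+1}\ge1$. Conversely, a sequence with these properties is the expansion of its limit~\cite{Pe}.

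\begin{lemma}
A uniformly recurrent Jacobi--Perron expansion with finitely many distinct digits is primitive, unambiguous and Pisot.
\end{lemma}

\begin{proof}
The first two properties follow from $b_n\ge1$ and from the characterization above. The third is a strict form of the inequality of Paley--Ursell~\cite{PU}.

Let $N_n$ be the matrix of a factor $(a_1,b_1)\dots(a_n,b_n)$. Let $q_n$ be the sum of its last column, and let $r_n$ be the first coordinate of $N_n^{-1}v$, for a unit vector $v$. Then
\begin{align*}
q_n&=b_nq_{n-1}+a_nq_{n-2}+q_{n-3},\\
r_n&=-a_nr_{n-1}-b_{n-1}r_{n-2}+r_{n-3}\\
&=-(a_n-1)r_{n-1}-(b_{n-1}-a_{n-1})r_{n-2}+(b_{n-2}+1)r_{n-3}-r_{n-4}.
\end{align*}
If $a_n<b_n$, we use the first formula for $r_n$, together with
\[
a_nq_{n-1}+b_{n-1}q_{n-2}+q_{n-3}\le q_n-q_{n-4}.
\]
If $a_n=b_n$, we use the second one, together with
\[
(a_n-1)q_{n-1}+b_{n-1}q_{n-2}+(b_{n-2}+1)q_{n-3}+q_{n-4}\le q_n-q_{n-5}.
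\]
The digits are bounded, so $q_{n-5}\ge\epsilon q_n$ for some $\epsilon>0$. Hence $|r_n|/q_n$ is at most $1-\epsilon$ times the maximum of the four previous ratios. The other coordinates of $N_n^{-1}v$ are $r_{n-2}-b_nr_{n-1}$ and $r_{n-1}$. Thus $\sigma_2(N_n)=\norm{N_n^{-1}}/\norm{N_n}$ decreases exponentially, uniformly in the factor.
\end{proof}

\subsection{Brun}

Let $\{i,j,k\}=\{1,2,3\}$. If the coordinates of a vector satisfy $x_i>x_j>x_k>0$, then its digit is $(i,j)$, and $x_i$ is replaced by $x_i-x_j$. The matrix of this digit is the identity with an extra $1$ in position $(i,j)$. The expansion is infinite if no tie ever occurs. The digit after $(i,j)$ is $(i,j)$, $(j,i)$ or $(j,k)$.

\begin{lemma}
A uniformly recurrent Brun expansion is primitive, unambiguous and Pisot.
\end{lemma}

\begin{proof}
The subtracted quantities tend to $0$, so each coordinate is the largest one infinitely often. Consider the oriented graph whose edges are the digits that occur. If the index of the largest coordinate enters a set of vertices with no outgoing edge, then it stays there. So the graph is strongly connected, and long factors have positive matrices.

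Take an $r$-admissible sequence with $r$ large, and consider the limit of a tail beginning with $(i,j)$. It is positive, and $x_i>x_j$. We also have $x_j>x_k$. This is clear if the next digit is $(j,k)$, and otherwise it follows from the same inequality for the next tail. So the sequence is the expansion of its limit, which proves unambiguity.

For the Pisot property, we use the contraction of the sup norm, as in~\cite{AD}. By compactness of the orbit closure, $(x_j-x_k)/x_i\ge\epsilon>0$ for all tails. Let $\delta$ be a row vector with $\delta x=0$. Multiplication by the matrix of $(i,j)$ changes only $\delta_j$, which becomes
\[
\delta_i+\delta_j=\Big(1-\frac{x_j}{x_i}\Big)\delta_j-\frac{x_k}{x_i}\,\delta_k .
\]
This is at most $(1-\epsilon)\norm\delta_\infty$ in absolute value. Each coordinate of $\delta$ is replaced within a bounded number of steps. So the matrix of a factor contracts a plane of row vectors exponentially, and this bounds $\sigma_2$.
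\end{proof}

\subsection{Marked sequences}

\begin{lemma}
The following non-periodic sequences are marked:
\begin{enumerate}
\item the images, by a marked morphism, of the one-sided sequences of the subshift of a primitive marked substitution,
\item the morphic images of a fixed point of a primitive substitution on two letters,
\item the Sturmian and Arnoux--Rauzy sequences.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, each sequence of the subshift is a suffix of some $\zeta(b)$ followed by the image of another sequence of the subshift. We iterate this decomposition. At level $k$, we take for $t_k$ the initial piece followed by the first complete block. The words $\zeta^k(b)$ have comparable lengths by the Perron--Frobenius theorem. It remains to extract a subsequence along which $|t_k|$ increases.

A morphism on two letters whose images $u,v$ do not commute is marked: take for $p$ the longest common prefix of $uv$ and $vu$, and for $q$ their longest common suffix. If the images commute, the image of any sequence is periodic. So the second case follows from the first.

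Sturmian and Arnoux--Rauzy sequences decompose in the same way along the marked substitutions $i\mapsto i$, $j\mapsto ij$ $(j\ne i)$, each letter $i$ being used infinitely often. Such a step replaces the block lengths $l_j$ by $l_j+l_i$ for $j\ne i$, and it makes $l_i$ the smallest. By induction, each length is at most the sum of the lengths of any two distinct blocks. So after a step $i$, and for $i'\ne i$, all lengths are at most $2l_{i'}$. If the next step is $i'$, then all the new lengths lie in $[l_{i'},3l_{i'}]$. This happens infinitely often.
\end{proof}

\end{document}
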